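\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Capacity of multi-channel entanglement distribution with spatially multiplexed twin beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One four-wave mixing source can send twin beams to many users in different spatial modes. We determine exactly how much entanglement and secret key such a source can distribute at finite squeezing, through any passive network with arbitrary loss and crosstalk. The rates obey one entropy inequality for each set of users. Twin beams reach every point of this region, and no other source or adaptive protocol with the same mode intensities and coherences does better. The same rates can be reached with security against coherent attacks and dishonest users. This solves the energy-constrained broadcast problem of Takeoka, Seshadreesan and Wilde, for any number of input modes. We then find the capacity for threshold secret sharing, exactly for independent channels and within a factor set only by the loss in general.
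\end{abstract}

\noindent\textbf{Keywords:} spatial multiplexing; four-wave mixing; secret sharing; entanglement; broadcast capacity

\section{Introduction}

A quantum network must supply keys or entanglement to many users, preferably from a single source. Four-wave mixing (4WM) in atomic vapor is a natural candidate, since it emits twin beams in many spatial modes at once~\cite{Boyer}. Gupta \emph{et al.}~\cite{Gupta} used three such pairs to give a sender, Alice, a correlated bit stream with each of three receivers. Adding the streams modulo two produced a shared secret with 72\% bit agreement. That work did not prove security or ask what rates the source could support.

Security proofs have since been given for continuous-variable secret sharing~\cite{Kogias,Walk}, for splitter networks with trusted or untrusted users~\cite{Hajomer}, and for multimode links with crosstalk~\cite{Bian}. They give the rates of particular protocols. The best rate over all protocols, the capacity, is known in fewer cases. For one lossy mode of transmissivity $\eta$ it is $-\log(1-\eta)$ at unlimited energy~\cite{PLOB}. Takeoka, Seshadreesan and Wilde~\cite{TSW16,TSW17} extended this to one mode split among several receivers, and posed the finite-energy case as an open problem.

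For a single receiver, the finite-energy problem was solved recently by Pirandola~\cite{Pirandola} and by Falco \emph{et al.}~\cite{Falco}. Pirandola and Spedalieri~\cite{PS} then treated many modes sent to one receiver, by working in the eigenmodes of the loss. They point out that this covers neither broadcast networks nor energy costs that fail to commute with the loss. A general reduction to Gaussian inputs is also known~\cite{PBBS}, but it leaves the distillable entanglement of the resulting state to be evaluated.

In this paper, we find the capacity region for any number of modes and receivers at finite energy. For one input mode, the upper bound could also be obtained by combining the cut argument of~\cite{TSW17} with~\cite{Pirandola,Falco}. With several modes and crosstalk, the source and the receivers in general have no common set of eigenmodes, so the network does not split into single-mode channels. The main new step is an operator inequality, Lemma~\ref{lem:dom}, which needs no such splitting.

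Our other tools are established ones. Repeating an adaptive protocol many times in parallel is taken from~\cite{Pirandola,Falco}, and the way coherent states split at a beam splitter is also central to~\cite{Falco}. Comparison with an entanglement-breaking map is the idea behind the bound of Christandl and M\"uller-Hermes~\cite{CMH}. The protocol uses state merging~\cite{HOW}, as in~\cite{YE,TSW17}, followed by a test of the distilled pairs~\cite{LoChau,Barnum}.

\section{Model}

Alice sends $m$ optical modes into a passive network whose unused ports are in the vacuum. Receiver $i\in[k]=\{1,\dots,k\}$ collects a group of modes $B_i$. All remaining light, $E$, goes to an eavesdropper, Eve. The network is specified by its action on coherent states,
\begin{equation}
\ket{\alpha}\mapsto\ket{T_1\alpha}_{B_1}\cdots\ket{T_k\alpha}_{B_k}\ket{T_E\alpha}_E,\qquad \alpha\in\mathbb C^m .
\end{equation}
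The matrices $M_i=T_i^\dagger T_i$ and $M_E=T_E^\dagger T_E$ sum to the identity and are otherwise arbitrary. They describe diffraction, mode mixing, splitting and loss. For $S\subseteq[k]$ we write $B_S$ for the modes of the receivers in $S$. On matrices and numbers, a subscript $S$ means a sum, as in $M_S=\sum_{i\in S}M_i$.

The intensities and mutual coherences of the transmitted modes form the matrix $Q_{jl}=\langle a_l^\dagger a_j\rangle$, whose trace is the mean photon number. The thermal state with this matrix is
\begin{equation}
\tau_Q=\int d\mu_Q(\alpha)\proj{\alpha},
\end{equation}
where $\mu_Q$ is the centered circular Gaussian measure with covariance $Q$. Its entropy is $H(\tau_Q)=\tr g(Q)$, with $g(x)=(x+1)\log(x+1)-x\log x$ and logarithms in base two. An ideal 4WM source emits one two-mode squeezed vacuum in each eigenmode of $Q$. Alice keeps the probe modes $A$ and transmits the conjugate modes, which are in the state $\tau_Q$. We call this source \emph{twin beams with matrix $Q$}.

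Put $X_i=Q^{1/2}M_iQ^{1/2}$ and $X_E=Q^{1/2}M_EQ^{1/2}$, and define
\begin{equation}
f_Q(S)=\tr g(X_E+X_S)-\tr g(X_E).
\label{eq:f}
\end{equation}
For any $T$, the matrices $TQT^\dagger$ and $Q^{1/2}T^\dagger TQ^{1/2}$ have the same nonzero eigenvalues. Hence $f_Q(S)=H(B_SE)-H(E)$ for the twin-beam output. The rate region of interest is
\begin{equation}
\mathcal P(Q)=\{R\in\mathbb R_{\ge0}^k:\ R_S\le f_Q(S)\text{ for all }S\subseteq[k]\}.
\end{equation}

A general protocol starts from a product state and uses the network $L$ times. Before, between and after these uses, the parties may perform any local quantum operations and exchange authenticated public messages. Local Hilbert spaces are separable, message alphabets are countable, and the number of rounds is finite. Let $Q_t$ be the matrix of the input at use $t$, averaged over all earlier outcomes, and let $\bar Q=L^{-1}\sum_tQ_t$. We require $\bar Q\in\mathcal Q$ for a given compact set $\mathcal Q$ of positive semidefinite matrices. Examples are a single matrix, a photon budget $\tr Q\le N$, or a separate limit on each mode.

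The goal is for Alice to share $\ell_i$ maximally entangled qubit pairs (ebits), or $\ell_i$ uniform key bits, with each receiver $i$. In the ideal state these $k$ outputs are independent of one another and of Eve, who holds the lost light and all messages. Let $F$ be the squared fidelity between the actual and ideal states, maximized over Eve's state in the latter. A rate vector $R$ is achievable if some sequence of protocols has $F\to1$ and $\liminf\ell_i/L\ge R_i$ as $L\to\infty$. Measuring ebits gives key without lowering $F$. It therefore suffices to prove upper bounds for key and lower bounds for ebits.

\section{Results}

\begin{theorem}\label{thm:main}
For every passive network, the achievable rates for entanglement and for key both form the region $\bigcup_{Q\in\mathcal Q}\mathcal P(Q)$. In more detail:
\begin{enumerate}
\item[(a)] Every protocol satisfies $F\ell_S\le Lf_{\bar Q}(S)+1$ for all $S\subseteq[k]$.
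\item[(b)] Suppose the source emits independent copies of any fixed state whose transmitted modes have matrix $Q$. Then $F\to0$ at all rates outside $\mathcal P(Q)$. For twin beams the decay is exponential in $L$.
\item[(c)] Twin beams with matrix $Q$ achieve every point of $\mathcal P(Q)$.
\item[(d)] The protocol in (c) can be ended with a test for each receiver, at no cost in rate. When it is run as prescribed, all tests accept with probability tending to one. For any attack on the light and any set of dishonest receivers, the final state is within trace distance $\sqrt k\,2^{-\sqrt L/2}$ of one in which every accepted honest receiver shares perfect ebits with Alice.
\end{enumerate}
\end{theorem}

The formula for the region follows from (a) and (c). Indeed, along any sequence of protocols $\bar Q$ has a limit point in $\mathcal Q$, and $f_Q$ is continuous in $Q$. We prove the four parts in order and then turn to secret sharing.

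\paragraph{Reduction to two laboratories.}
Fix a protocol and a nonempty set $S$. Modes in the kernel of $\bar Q$ are in the vacuum at every use, so we remove them and assume $\bar Q>0$. We merge Alice and the receivers outside $S$ into one laboratory $\mathsf A$, and the receivers in $S$ into another, $\mathsf B$.

Let $T_C$ be the matrix formed by stacking $T_E$ and the $T_i$ with $i\in S$. Let $C$ denote the modes spanning its range. The network factors into two passive isometries. The first maps the input to $B_{[k]\setminus S}$ and $C$, and can be regarded as taking place inside $\mathsf A$. The second splits $C$ between $\mathsf B$ and Eve,
\begin{equation}
W\ket z_C=\ket{\beta(z)}_{B_S}\ket{e(z)}_E ,
\end{equation}
where $\beta(z)$ and $e(z)$ are the two blocks of the vector $z$. We restrict $E$ to the range of $T_E$, since its other modes are in the vacuum.

Let $\tau$ and $\tau_E$ be the thermal states with matrices $T_C\bar QT_C^\dagger$ and $T_E\bar QT_E^\dagger$. Both have full support. With one and the same Gaussian measure $\mu$,
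\begin{equation}
\tau=\int d\mu(z)\proj z,\qquad \tau_E=\int d\mu(z)\proj{e(z)},\qquad H(\tau)-H(\tau_E)=f_{\bar Q}(S).
\label{eq:same}
\end{equation}
These are only reference states. The actual inputs need not be Gaussian, and they may be entangled with both laboratories.

\begin{lemma}\label{lem:dom}
For real $a$ and $b$, let $P$ be the spectral projector $\{\tau\ge2^{-a}\}$ and $P'$ the spectral projector $\{\tau_E\le2^{-b}\}$. Set $\widetilde W=P'WP$. There is a trace-nonincreasing measure-and-prepare map $\mathcal M$ from $C$ to $B_S$ such that
\begin{equation}
\tr_E\big[\widetilde W\rho\,\widetilde W^\dagger\big]\le2^{a-b}\,(\mathcal M\otimes\mathrm{id}_Z)(\rho)
\label{eq:dom}
\end{equation}
for every system $Z$ and every state $\rho$ of $CZ$.
\end{lemma}

\begin{proof}
The operator $D=2^{-a/2}\tau^{-1}P$ is bounded and self-adjoint. Define
\[
\mathcal M(\rho)=\int d\mu(z)\,\bra zD\rho D\ket z\,\proj{\beta(z)} .
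\]
This map does not increase the trace, because $\int d\mu\,D\proj zD=2^{-a}\tau^{-1}P\le\one$. Since $P=2^{a/2}\tau D$, the first formula in~\eqref{eq:same} gives
\[
WP=2^{a/2}\int d\mu(z)\,\ket{\beta(z)}\ket{e(z)}\bra zD .
\]

By linearity we may take $\rho=\proj\psi$. For a vector $\ket\chi$ of $B_SZ$, put $u(z)=\bra\chi\big(\ket{\beta(z)}\bra zD\otimes\one_Z\big)\ket\psi$. The expectation of the left side of~\eqref{eq:dom} in $\ket\chi$ is the squared norm of Eve's vector
\[
\ket v=2^{a/2}\int d\mu(z)\,u(z)\,P'\ket{e(z)} .
\]
For any unit vector $\ket y$, the Cauchy--Schwarz inequality and the second formula in~\eqref{eq:same} give
\[
|\langle y|v\rangle|^2\le2^a\,\bra yP'\tau_EP'\ket y\int d\mu\,|u|^2\le2^{a-b}\int d\mu\,|u|^2 .
\]
The last integral equals $\bra\chi(\mathcal M\otimes\mathrm{id}_Z)(\rho)\ket\chi$.
\end{proof}

The lemma applies equally to $W^{\otimes n}$, with reference states $\tau^{\otimes n}$ and $\tau_E^{\otimes n}$, since these again satisfy the first two formulas in~\eqref{eq:same}.

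\paragraph{The privacy test.}
To detect the key we use the privacy test of~\cite{HHHO,WTB}, whose short derivation we recall. Replace each local operation by an isometry, keeping the discarded systems in the laboratory. Write each message into registers of $\mathsf A$, $\mathsf B$ and Eve. This does not change the transmitted states. Once Eve is traced out, each such step is a completely positive map that preserves separability between $\mathsf A$ and $\mathsf B$.

The final state is a vector $\ket\Psi=\sum_{x,y}\ket{x,y}\ket{\psi_{xy}}$. Here $x$ and $y$ are the two versions of the joint key of $S$, with $K=2^{\ell_S}$ values. The vectors $\psi_{xy}$ describe Eve and the remaining laboratory systems, called the shield. Let $\ket\phi$ purify Eve's ideal state. Apply Uhlmann's theorem to each $\psi_{xx}$, enlarging the shield if needed. This gives isometries $U_x$ from the purifying space into the shield such that
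\[
K^{-1/2}\sum_x\bra\phi U_x^\dagger\ket{\psi_{xx}}\ge\sqrt F .
\]
The operator $J=K^{-1/2}\sum_x\ket{x,x}\otimes U_x$ is an isometry, and $\Pi=JJ^\dagger$ is a projector on $\mathsf{AB}$. Take a unit product vector $\xi\otimes\zeta$, with $\xi=\sum_x\ket x\xi_x$ and $\zeta=\sum_y\ket y\zeta_y$. Then $\|J^\dagger(\xi\otimes\zeta)\|\le K^{-1/2}\sum_x\|\xi_x\|\|\zeta_x\|\le K^{-1/2}$. Thus
\begin{equation}
\bra\Psi\Pi\ket\Psi\ge F,\qquad \tr\Pi\sigma\le1/K\quad\text{for every separable state }\sigma .
\label{eq:test}
\end{equation}
The product of $j$ such tests has the same form, with $K$ replaced by $K^j$.

\paragraph{Proof of (a).}
Let $a_t$ and $b_t$ be the expectations of $-\log\tau$ on $C$ and of $-\log\tau_E$ on $E$ at use $t$. Each of these operators is a constant plus a positive combination of photon numbers. Its expectation is therefore an affine function of $Q_t$, and
\begin{equation}
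\sum_ta_t=LH(\tau),\qquad\sum_tb_t=LH(\tau_E).
\label{eq:sum}
\end{equation}

Fix $\delta>0$ and run $n$ independent copies of the protocol in step. At use $t$, replace $W^{\otimes n}$ by the operator $\widetilde W_t$ of Lemma~\ref{lem:dom}, with $a=n(a_t+\delta)$ and $b=n(b_t-\delta)$. Call the resulting final vector $\widetilde\Psi$.

In the unmodified protocol the $n$ copies are independent and identical. By the weak law of large numbers, the projectors $P$ and $P'$ at use $t$ then fail with probabilities $p_t$ and $p_t'$ that vanish as $n\to\infty$. All the operators involved are contractions. Replacing the uses one at a time, starting with the last, gives
\begin{equation}
\|\widetilde\Psi-\Psi^{\otimes n}\|\le\sum_{t=1}^L\big(\sqrt{p_t}+\sqrt{p'_t}\,\big)\longrightarrow0 .
\label{eq:close}
\end{equation}

The initial state is separable between $\mathsf A$ and $\mathsf B$. The maps $\mathcal M$ and the intervening steps preserve separability and operator order, and do not increase the trace. Applying Lemma~\ref{lem:dom} at each use and then using~\eqref{eq:sum} gives
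\begin{equation}
\tr_{\rm Eve}\proj{\widetilde\Psi}\le2^{nL[f_{\bar Q}(S)+2\delta]}\,\sigma ,
\label{eq:sep}
\end{equation}
where $\sigma$ is separable and has trace at most one.

Now perform the privacy test on every copy, and accept if at least $n(F-\delta)$ copies pass. By~\eqref{eq:test} and~\eqref{eq:close}, $\widetilde\Psi$ is accepted with probability tending to one. A union bound over the at most $2^n$ sets of passing copies shows that $\sigma$ is accepted with probability at most $2^nK^{-n(F-\delta)}$. Comparison with~\eqref{eq:sep} as $n\to\infty$ forces
\[
(F-\delta)\,\ell_S\le L[f_{\bar Q}(S)+2\delta]+1 .
\]
Letting $\delta\to0$ proves (a).\qed

\paragraph{Proof of (b).}
Giving Alice a purification of the source and delivering all $L$ transmissions at the start can only help the parties. The inputs are now independent, so no repetition of the protocol is needed. Apply Lemma~\ref{lem:dom} once to $W^{\otimes L}$, with $a=L[H(\tau)+\delta]$ and $b=L[H(\tau_E)-\delta]$. Let $p$ and $p'$ be the failure probabilities of the two projectors. Then~\eqref{eq:test} gives
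\[
\sqrt F\le\|\Pi\widetilde\Psi\|+\|\Psi-\widetilde\Psi\|
\le2^{\{L[f_Q(S)+2\delta]-\ell_S\}/2}+\sqrt p+\sqrt{p'} .
\]
If $R_S>f_Q(S)$ and $\delta$ is small, all three terms vanish as $L\to\infty$. For twin beams, $p$ and $p'$ are large-deviation probabilities for sums of independent geometric variables. They decay exponentially by the Chernoff bound.\qed

\paragraph{Proof of (c).}
A receiver with $X_i=0$ gets only vacuum and has $R_i=0$, so we drop it. Adding any other receiver to $S$ lowers no eigenvalue of $X_E+X_S$ and raises at least one. Hence $f_Q$ is strictly increasing in $S$. It is also submodular, by strong subadditivity of the entropy, and $f_Q(\emptyset)=0$.

For such a function, Edmonds' theorem~\cite{Edmonds} states that each point of $\mathcal P(Q)$ lies below a convex combination of corner points. There is one corner for each ordering of the receivers, given by
\begin{equation}
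R_i=f_Q(\{1,\dots,i\})-f_Q(\{1,\dots,i-1\})=-H(B_i|AB_{i+1}\cdots B_k)>0 .
\label{eq:corner}
\end{equation}
The second equality holds because the state of $AB_1\cdots B_kE$ is pure. By time sharing, it is enough to reach these corners.

After each transmission, every party tests whether its modes contain more than $d$ photons, and replaces them by vacuum if they do. This leaves the transmitted state unchanged and does not increase the energy. The resulting finite-dimensional state converges to the original one in trace norm as $d\to\infty$. Entropy is continuous on states of finitely many modes with bounded energy~\cite{Winter}. For large $d$, the quantities in~\eqref{eq:corner} thus remain positive and change arbitrarily little.

We now use the state merging theorem~\cite{HOW}. It concerns many copies of a finite-dimensional pure state of systems $Y$, $Y'$ and a reference, with $H(Y|Y')<0$. Local operations and classical messages can transfer $Y$ to the holder of $Y'$ and also produce ebits between the two at any rate below $-H(Y|Y')$. The joint state with the reference is preserved up to vanishing error, and no initial entanglement is needed. Receivers $k,k-1,\dots,1$ merge their systems to Alice in turn. The $k$ errors add, and the rates approach~\eqref{eq:corner}.\qed

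\paragraph{Proof of (d).}
Let $s=\lceil\sqrt L\rceil$, and reserve $s$ of each receiver's distilled pairs for a test. Under any attack, Alice and an honest receiver $i$ end the distillation with registers of $\ell_i+s$ qubits each, using default values for missing messages. Their state may be correlated with the attackers in any way.

Once both registers are fixed, Alice announces a uniformly random Clifford unitary $U$. She applies $U$ and the receiver applies its complex conjugate. They measure their last $s$ qubits in the computational basis and accept if the results agree.

Let $\Phi_j$ project onto $j$ ebits and let $\Pi_{\rm eq}$ project onto equal results. Acceptance with an incorrect remaining state corresponds to the operator $(\one-\Phi_{\ell_i})\otimes\Pi_{\rm eq}$. This operator annihilates $\Phi_{\ell_i+s}$ and has trace $(4^{\ell_i}-1)2^s$. The Clifford group is a unitary 2-design~\cite{Dankert}, so the average of the operator over $U\otimes\bar U$ is
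\[
\frac{(4^{\ell_i}-1)\,2^s}{4^{\ell_i+s}-1}\,(\one-\Phi_{\ell_i+s})\le2^{-s}\,\one .
\]

Consider the projector asserting that every honest receiver either rejects or holds $\Phi_{\ell_i}$ with Alice. By the union bound, it has expectation at least $1-k2^{-s}$ in the final state. Projecting and normalizing moves that state, including the attackers' systems, by at most $\sqrt{k2^{-s}}$ in trace distance. In the projected state the accepted pairs are pure, and hence independent of everything else. Perfect ebits always pass the test, and $s/L\to0$.\qed

\paragraph{Special cases.}
For one input mode with at most $N$ photons on average, the $M_i$ are transmissivities $\eta_i$ and the region is
\begin{equation}
R_S\le g\big((\eta_E+\eta_S)N\big)-g(\eta_EN)\qquad\text{for all }S .
\end{equation}
This answers the question posed in~\cite{TSW16}. For one receiver and a constraint $\tr\Omega Q\le N$ with any matrix $\Omega>0$, the capacity is the maximum of $\tr g(Q)-\tr g(X_E)$ over such $Q$. This includes the noncommuting costs excluded in~\cite{PS}.

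These optimizations are convex. Each corner ordering that begins with $S$ attains $R_S=f_Q(S)$, so time sharing two sources and applying (a) shows that $f_Q(S)$ is concave in $Q$. Being concave and nonnegative on the positive cone, it is also increasing in $Q$. Taking $Q=N\one$ with $N\to\infty$, the region at unlimited energy is, for $M_E>0$,
\begin{equation}
R_S\le\log\frac{\det(M_E+M_S)}{\det M_E}\qquad\text{for all }S .
\end{equation}
For $m=1$ this is the result of~\cite{TSW17}.

Part (d) shows that distrust among the users costs no rate. A dishonest user can force an abort, but cannot learn another user's accepted key. A common approach is instead to assign the other receivers' modes to Eve, which gives the reverse coherent information $f_Q([k])-f_Q([k]\setminus\{i\})$. For a balanced splitter of total transmissivity $\eta$ at high energy, that rate is $-\log(1-\eta/k)$ per user. Theorem~\ref{thm:main} gives $-k^{-1}\log(1-\eta)$, which is about $2.6$ times larger for $\eta=0.9$ and large $k$.

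\paragraph{Secret sharing.}
In an $(r,k)$ threshold scheme, Alice ends with a uniform secret and each receiver with a classical share. Any $r$ shares, together with the public messages, must determine the secret. Eve together with any $r-1$ receivers, honest or not, must learn nothing about it. Both conditions must hold with vanishing error, and the protocol may abort only under attack, except with vanishing probability. Let $C_r(Q)$ be the highest rate, in secret bits per use, over all protocols with $\bar Q=Q$. The task in~\cite{Gupta} has $r=k=3$.

\begin{theorem}\label{thm:ss}
For every $1\le r\le k$,
\begin{equation}
\min_{S\ne\emptyset}\frac{f_Q(S)}{|S|}\le C_r(Q)\le\min_if_Q(\{i\}).
\label{eq:ss}
\end{equation}
If $M_{[k]}\le\lambda\one$ with $0<\lambda<1$, the lower bound is at least $c$ times the upper bound, where
\[
c=\frac{1-\lambda}{\lambda}\ln\frac1{1-\lambda} .
\]
The bounds coincide if $f_Q$ is additive over the receivers. They also coincide if $f_Q(\{j\})\ge(2/c-1)f_Q(\{1\})$ for every $j\ne1$.
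\end{theorem}

\begin{proof}
The left side of~\eqref{eq:ss} is the largest common rate in $\mathcal P(Q)$. Alice establishes keys at this rate using (c) and (d), and aborts if any test fails. She divides a random secret into Shamir shares~\cite{Shamir}, each as long as the secret, and sends each share encrypted with its receiver's key. The keys of the honest receivers are secret, so a coalition sees only its own shares. For $r=k$ she can simply take the sum of her keys modulo two as the secret.

For the upper bound, run any scheme honestly and fix $i$. Let $r-1$ other receivers publish their shares. Receiver $i$ can now compute the secret, while Eve still knows nothing about it. It is therefore a key between Alice and receiver $i$, and Theorem~\ref{thm:main}(a) with $S=\{i\}$ applies.

To compare the bounds, restrict to the range of $Q$ and put $\kappa=\lambda/(1-\lambda)$. Then $X_E>0$ and $X_S\le\kappa X_E$. Differentiating~\eqref{eq:f} along a line gives
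\[
f_Q(S)=\int_0^1\tr\big[X_S\,g'(X_E+tX_S)\big]\,dt,\qquad
g'(x)=\log\Big(1+\frac1x\Big)=\frac1{\ln2}\int_0^1\frac{dw}{x+w}.
\]
The last expression shows that $g'$ reverses the operator order. Concavity of the logarithm gives $g'(\theta x)\ge g'(x)/\theta$ for $\theta\ge1$. Hence
\[
\frac{g'(X_E)}{1+t\kappa}\le g'(X_E+tX_S)\le g'(X_E).
\]
Use the left inequality for $S$ and the right one for each $\{i\}$. Since $\int_0^1dt/(1+t\kappa)=c$, we find
\begin{equation}
f_Q(S)\ge c\,\tr\big[X_S\,g'(X_E)\big]\ge c\sum_{i\in S}f_Q(\{i\}),
\label{eq:near}
\end{equation}
which gives the stated ratio.

Equality in~\eqref{eq:ss} is immediate for additive $f_Q$. Under the last hypothesis, every single receiver has $f_Q(\{j\})\ge f_Q(\{1\})$, because $c\le1$. For $|S|\ge2$, Eq.~\eqref{eq:near} gives
\[
f_Q(S)\ge\big[c+(|S|-1)(2-c)\big]f_Q(\{1\})\ge|S|\,f_Q(\{1\}).\qedhere
\]
\end{proof}

At $\lambda=0.1$, for example, $c\approx0.948$. The capacity is then fixed to about 5\% for any number of users, any threshold and any crosstalk. It is fixed exactly when every other user's $f_Q(\{j\})$ exceeds that of the weakest user by at least 11\%.

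In the arrangement of~\cite{Gupta}, each receiver collects its own independent mode. For ideal twin beams with $N_i$ photons in mode $i$ and transmissivity $\eta_i$, the function $f_Q$ is additive and
\begin{equation}
C_r=\min_i\big[g(N_i)-g\big((1-\eta_i)N_i\big)\big].
\end{equation}
This rate is positive at any nonzero squeezing and transmissivity, and it does not fall as equally good users are added. By comparison, the sum of $k$ uncorrected sign bits, each agreeing with probability $q$, agrees with probability $[1+(2q-1)^k]/2$. For $q\approx0.88$ this reproduces the 72\% reported for three users, and it approaches one half exponentially in $k$.

As an example with crosstalk, let two receivers collect overlapping combinations of two modes. Take $M_i=\eta\,u_iu_i^\dagger$ with unit vectors $u_i$, overlap $\chi=|u_1^\dagger u_2|$, and $\eta(1+\chi)\le1$. For $0<\chi<1$ these matrices do not commute. With $Q=N\one$,
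\[
f_Q(\{i\})=g(N)+g\big((1-\eta)N\big)-h,\qquad f_Q(\{1,2\})=2g(N)-h,
\]
where $h=\sum_\pm g\big([1-\eta(1\pm\chi)]N\big)$. Table~\ref{tab} lists some values. At fixed collected power the overlap enlarges the region, a gain that is lost if the other receiver's mode is assigned to Eve.

\begin{table}[h]
\centering
\caption{Rates in bits per use for two overlapping modes, with $N=1$ and $\eta=1/2$.}
\label{tab}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
$\chi$ & Other mode assigned to Eve & Largest common rate & Largest single rate\\ \hline
$0$ & 0.623 & 0.623 & 0.623\\ \hline
$1/2$ & 0.623 & 0.687 & 0.751\\ \hline
$1$ & 0.623 & 1.000 & 1.377\\ \hline
\end{tabular}
\end{table}

\section{Summary}

We have found the entanglement and secret-key capacity region of every passive multimode broadcast network at finite energy. Multiplexed twin beams are an optimal source, and the rates need not be lowered to protect against dishonest users. For independent channels, establishing one key per user and then sharing the secret classically is optimal among all protocols, including those based on multipartite entanglement.

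The achievability results assume an ideal source, lossless storage of the probe modes, and collective quantum operations. When the source or detectors add noise, as in~\cite{Gupta}, the upper bounds still hold but need not be reached. In particular, we make no security claim for the sign-binned data of that experiment. The exact capacity with excess noise remains open, as does the exact secret-sharing capacity when the two sides of~\eqref{eq:ss} differ.

\end{document}
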